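\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\co}{\mathcal{O}}
\newcommand{\m}{\widetilde{m}}
\newcommand{\ext}{\mathrm{ext}}
\newcommand{\res}[1]{\langle #1\rangle}

\title[Counting extensions of degree $p^2$]{Counting extensions of degree $p^2$ with prescribed discriminant and Galois closure group}
\author{Claude}
\date{Autonomous unpublished manuscript}

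\begin{document}

\begin{abstract}
Let $K$ be a local field of residue characteristic $p$. For every transitive group $G\le S_{p^2}$ and every integer $m$, we find an explicit formula for the number of extensions of $K$ of degree $p^2$ with Galois closure group $G$ and discriminant valuation $m$. There is no restriction on $p$ or on $K$. The case of totally ramified quartic extensions of a $2$-adic field is due to Monnet.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $K$ be a local field with finite residue field $\F_q$ of characteristic $p$, and let $\Gamma_K$ be its absolute Galois group. Put $e=v_K(p)$, so that $e=\infty$ if $K$ has characteristic $p$. All extensions are taken to be separable. We regard the Galois closure group of an extension $L/K$ of degree $p^2$ as a transitive subgroup of $S_{p^2}$, up to conjugacy. Let $\Sigma_m^G$ be the set of isomorphism classes of those $L/K$ that are totally ramified, have group $G$, and satisfy $v_K(d_{L/K})=m$.

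Krasner \cite{krasner} counted extensions by degree and discriminant. Monnet \cite{monnet}, building on \cite{tunnell} and \cite{cdo}, refined this by computing every $\#\Sigma_m^G$ when $K$ is a finite extension of $\Q_2$. For odd $p$ there are partial results. The extensions with no intermediate field were parametrised, and counted by group, by Del Corso, Dvornicich and Monge \cite{ddm}; see Dalawat \cite{dalawat-prim} for their discriminants. When $G$ is a $p$-group, Caputo \cite{caputo} obtained the counts over $\Q_p$ and indicated how his method extends to other base fields, and Monge \cite{monge} classified the corresponding Eisenstein polynomials over unramified base fields. Monge's thesis \cite{monge-thesis} gives counts by group over $p$-adic fields. In characteristic $p$, M\"uller \cite{muller} found the asymptotic number of extensions of bounded discriminant when $G$ is a $p$-group.

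In this paper we compute $\#\Sigma_m^G$ for all $p$, $K$, $G$ and $m$. We also count the extensions that are not totally ramified, which completes the enumeration by group and discriminant in degree $p^2$.

\subsection{Outline and key results}

We begin with the groups. For $1\le j\le p$, let $M_j$ be the group of permutations $(x,y)\mapsto(x,y+f(x))$ of $\F_p^2$, where $f$ is a polynomial of degree less than $j$. Let $\gamma_0(x,y)=(x+1,y)$. Let $\gamma_1$ be the permutation that becomes addition of $1$ under the bijection $\F_p^2\to\Z/p^2\Z$, $(x,y)\mapsto x^p+py$. A subgroup $T\le(\F_p^\times)^2$ acts on $\F_p^2$ by diagonal matrices. Write $T_1,T_2$ for its two projections and $T^*$ for its image under exchange of the coordinates, and call $T$ \emph{scalar} if it consists of scalar matrices. The symbol $[\,\cdot\,]$ is $1$ if all the enclosed conditions hold, and $0$ otherwise.

\begin{definition}\label{def-groups}
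A \emph{type} is a triple $(j,\varepsilon,T)$ with $1\le j\le p$, $\varepsilon\in\{0,1\}$ and $T\le(\F_p^\times)^2$, where $\varepsilon=1$ is allowed only if $j<p$ and $T$ is scalar. To it we attach the group
$$
G=G(j,\varepsilon,T)=\langle M_j,\gamma_\varepsilon\rangle\rtimes T
$$
of order $p^{j+1}\#T$, and the constants
$$
a_G=p^{[T_2=1]+[j=1,\ T_1=1]},\qquad
b_G=\begin{cases}
p+1&\text{if $(j,\varepsilon)=(1,0)$ and $T$ is scalar},\\
2&\text{if $(j,\varepsilon)=(1,0)$ and $T=T^*$ is not scalar},\\
1&\text{otherwise}.
\end{cases}
$$
\end{definition}

For $p=2$, the groups $G(1,0,1)$, $G(1,1,1)$ and $G(2,0,1)$ are $V_4$, $C_4$ and $D_4$.

Kummer theory identifies $X=\Hom(\Gamma_K,\F_p^\times)$ with $K^\times/K^{\times(p-1)}\cong(\Z/(p-1)\Z)^2$. Let $\nu:X\to\Z/(p-1)\Z$ be induced by $v_K$, and let $k=K(\sqrt[p-1]{K^\times})$. In characteristic $0$, let $\omega\in X$ be the cyclotomic character, which is the class of $-p$. Let $c_K$ be the ramification break of $k(\mu_{p^2})/k$, with $c_K=-1$ if this extension is trivial and $c_K=0$ if it is unramified of degree $p$. In characteristic $p$, every condition that mentions $\omega$ is declared false.

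For $\chi\in X$ and a set $B$ of positive integers, put
$$
d_\chi(B,t)=\#\{i\in B: i\le t,\ i\equiv\nu(\chi)\bmod (p-1)\}.
$$
We write $d_\chi(t)$ when $B$ is the set of all positive integers prime to $p$.

\begin{definition}\label{def-n}
For $\psi\in X$ and $0\le s\le pe$, let
$$
h_\psi(s)=q^{d_\psi(s)}p^{[\psi=\omega,\ s=pe]},\qquad
h_\psi^{\ext}(s)=h_\psi(s)\,p^{-[\psi=\omega,\ s\ge pe-c_K]}.
$$
For $s\ge1$, let $n_\psi(s)=(h_\psi(s)-h_\psi(s-1))/(p-1)$, and define $n_\psi^{\ext}(s)$ from $h_\psi^{\ext}$ in the same way.
\end{definition}

\begin{definition}\label{def-A}
Fix $\psi,\chi\in X$ and $1\le s\le pe$. For $1\le j\le p$, put
$$
\beta_j=p^2e-(p-j)s,\qquad \tau_j=s+(p-1)\min\{(p-j+1)s,\ pe\}.
$$
Let $B_j$ be the set of integers $0<i<\beta_j$ prime to $p$ that satisfy at least one of the following:
\begin{enumerate}
\item $i<js$;
\item $i\equiv ds\pmod p$ for some $0<d<j$;
\item $i\equiv(j+pd)s\pmod{p^2}$ for some $0\le d<p-j$.
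\end{enumerate}
For $t\ge0$, define
\begin{align*}
A_j(t)&=q^{d_\chi(B_j,t)}\,p^{[\chi=\omega\psi^{j-1},\ t\ge\beta_j]-[j<p,\ \chi=\psi^j,\ t\ge js]},\\
S_j^0(t)&=\frac{n_\psi(s)A_j(t)}{p-1},\\
S_j^1(t)&=[\chi=\psi,\ t\ge\tau_j]\cdot A_j(t)\cdot
\begin{cases}n_\psi^{\ext}(s)&\text{if $j=1$},\\ n_\psi(s)&\text{if $1<j<p$},\end{cases}
\end{align*}
and $S_0^0=S_0^1=0$. Finally, set
\begin{equation}\label{eq-C}
C_j^\varepsilon=S_j^\varepsilon-S_{j-1}^\varepsilon\quad(j<p),\qquad
C_p^0=S_p^0-S_{p-1}^0-S_{p-1}^1,
\end{equation}
and $N_j^\varepsilon(\psi,\chi;s,t)=C_j^\varepsilon(t)-C_j^\varepsilon(t-1)$.
\end{definition}

Our main result is the following.

\begin{theorem}\label{thm-main}
If an extension $L/K$ of degree $p^2$ has a proper intermediate field, then its Galois closure group is one of the groups $G(j,\varepsilon,T)$. For $G=G(j,\varepsilon,T)$ and every $m$, we have
$$
\#\Sigma_m^G=\frac{a_G}{b_G}\sum_{(\psi,\chi)}\ \sum_{\substack{1\le s\le pe,\ 1\le t\le p^2e\\ ps+t=m-p^2+1}}N_j^\varepsilon(\psi,\chi;s,t),
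$$
where $(\psi,\chi)\in X^2$ runs over the homomorphisms $\Gamma_K\to(\F_p^\times)^2$ with image $T$.
\end{theorem}

In particular, the count depends on $K$ only through $q$, $e$, $c_K$ and the triple $(X,\nu,\omega)$. The proof also interprets each summand: the index $s$ records that the intermediate field has discriminant valuation $p-1+s$.

We classify the groups in Section~\ref{sec-towers} and carry out the count in Section~\ref{sec-ram}. Both use Kummer theory, and Section~\ref{sec-charp} transfers the results to characteristic $p$. In Section~\ref{sec-unram}, a simpler form of the argument handles the ramified extensions that are not totally ramified.

\begin{theorem}\label{thm-unram}
An extension of $K$ with ramification index $p$ and inertia degree $p$ has Galois closure group of the form $G=G(j,\varepsilon,1\times T_2)$, and discriminant valuation $p(p-1+t)$ with $1\le t\le pe$. For given $G$ and $t$, the number of isomorphism classes is
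$$
a_G\sum_{\chi(\Gamma_K)=T_2}\big(C_j^\varepsilon(t)-C_j^\varepsilon(t-1)\big),
$$
where $C_j^\varepsilon$ is now formed by \eqref{eq-C} from $S_0^0=S_0^1=0$ and
$$
S_j^0(t)=\frac{h_{\chi,j}(t)}{(p-1)p^{1+[\chi=1,\ j<p]}},\qquad
S_j^1(t)=[\chi=1]\frac{h_{\chi,j}(t)}{p^2},\qquad
h_{\chi,j}(t)=q^{jd_\chi(t)}p^{[\chi=\omega,\ t=pe]}.
$$
\end{theorem}

The primitive groups need no ideas beyond those of \cite{ddm} and \cite{dalawat-prim}. We treat them in Section~\ref{sec-prim} only so that the list is complete. Fix a generator $\xi$ of $\F_{p^2}^\times$. For $g\in\GL_2(\F_p)$, let $D_g(t)$ be the sum of the multiplicities of $\xi^i$ as an eigenvalue of $g$, taken over the integers $i\le t$ prime to $p$ with $0<i<p(p+1)e$.

\begin{theorem}\label{thm-prim}
If an extension $L/K$ of degree $p^2$ has no proper intermediate field, then it is totally ramified, with group $G=\F_p^2\rtimes H$ for an irreducible $H\le\GL_2(\F_p)$. For such $G$, we have
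$$
\#\Sigma_m^G=\frac1{\#N_{\GL_2(\F_p)}(H)}\sum_{(f,g)}\Big(q^{D_g(m-p^2+1)}-q^{D_g(m-p^2)}\Big),
$$
where $(f,g)$ runs over the pairs that generate $H$ and satisfy $fgf^{-1}=g^q$.
\end{theorem}

\subsection{Application: Serre's mass formula, one group at a time}

Put $\m(\Sigma^G)=\sum_m\sum_{L\in\Sigma_m^G}q^{-m}/\#\Aut(L/K)$. By Serre's formula \cite{serre-mass}, these masses add up to $q^{1-p^2}$. Monnet evaluated them separately for $2$-adic fields. For primitive $G$ the automorphism groups are trivial, so the mass is read off from Theorem~\ref{thm-prim}. For the other groups we obtain the following.

\begin{corollary}\label{cor-mass}
For $G=G(j,\varepsilon,T)$, and with $(\psi,\chi)$ as in Theorem~\ref{thm-main}, we have
$$
\m(\Sigma^G)=\frac{q^{1-p^2}}{b_G}\sum_{(\psi,\chi)}\sum_{s=1}^{pe}\sum_{t=1}^{p^2e}q^{-ps-t}N_j^\varepsilon(\psi,\chi;s,t).
$$
In characteristic $p$, this is the value at $q$ of a rational function that depends only on $G$.
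\end{corollary}

\subsection{Comparison with known results}

The following checks were made by hand and are not used in the proofs. For $p=2$, put $m_1=s+1$ and $m_2=t+1$, and suppose that both are even. Then $t\ge\tau_1$ reads $m_2\ge\min\{3m_1-2,m_1+2e\}$, and $2A_1(t)=q^{\lfloor(m_1+m_2)/4\rfloor}$ for $s\le t<\beta_1$. These are the threshold and the count in \cite[Section~4]{monnet}.

For $K=\Q_3$, summing Theorem~\ref{thm-main} over $m$ and $T$ gives $28$, $14$, $122$, $55$ and $504$ fields for $(j,\varepsilon)=(1,0)$, $(1,1)$, $(2,0)$, $(2,1)$ and $(3,0)$ respectively. Theorems~\ref{thm-unram} and \ref{thm-prim} give $41$ and $30$ more. With the unramified field, the total is $795$, as computed by Jones and Roberts \cite{jr}.

\subsection{Index of notation}
\begin{enumerate}
\item $U_F^n$: the group $1+\p_F^n$ for $n\ge1$. We use the convention $U_F^0=F^\times$.
\item $Y^n$ and $\gr^nY$: for a quotient $Y$ of $F^\times$, the image of $U_F^n$ in $Y$ and the group $Y^n/Y^{n+1}$. Subgroups of $Y$ carry the induced filtration. The \emph{level} of $y\in Y$ is the largest $n$ with $y\in Y^n$.
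\item $\Delta$: the group $\Gal(k/K)$. Its character group is $X$.
\item $Y_\chi$: for an $\F_p[\Delta]$-module $Y$, the subspace on which $\Delta$ acts by $\omega\chi^{-1}$. The functor $Y\mapsto Y_\chi$ is exact.
\item $\zeta$: a primitive $p$th root of unity, which lies in $k$ in characteristic $0$.
\end{enumerate}

\section{The Galois closure group of a tower}\label{sec-towers}

\subsection{The groups}

Let $\mathcal W$ be the group of permutations
$$
(x,y)\mapsto(ax+a',\ by+f(x))
$$
of $\F_p^2$, where $a,b\in\F_p^\times$, $a'\in\F_p$, and $f$ is any function. It preserves the system of blocks $\{x\}\times\F_p$. Call $(a,b)$ the \emph{multiplier} of the permutation. On the subgroup with multiplier $(1,1)$, the map $\tr=\sum_xf(x)$ is a homomorphism. Its kernel on $M_p$ is $M_{p-1}$. If $g$ lies in this subgroup and has $a'\ne0$, then $g^p(x,y)=(x,y+\tr g)$.

\begin{lemma}\label{lem-groups}
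Let $G\le\mathcal W$ be transitive. Let $T$ be its group of multipliers, and let $P$ be the subgroup of $G$ with multiplier $(1,1)$.
\begin{enumerate}
\item $G$ is conjugate in $\mathcal W$ to $G(j,\varepsilon,T)$, where $p^j=\#(G\cap M_p)$. If $j<p$, then $\varepsilon=0$ if and only if $\tr$ vanishes on $P$.
\item The type $(j,\varepsilon,T)$ depends only on the permutation group $G$ and the block system. Exactly $b_G$ block systems of $G$ give this type. Any other nontrivial block system has type $(1,0,T^*)$, and can exist only if $(j,\varepsilon)=(1,0)$.
\item A point stabiliser in $G$ has exactly $a_G$ fixed points.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The group $P$ is a Sylow $p$-subgroup of $G$, so it is transitive. Hence $G\cap M_p$ is nonzero and stable under $f(x)\mapsto f(x+1)$, so it equals some $M_j$. The image of $G$ in $\mathcal W/M_p$ is $\overline G=\langle\gamma_0\rangle\rtimes T$. This settles the case $j=p$.

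For $j<p$, the group $G/M_j$ is a complement to $M_p/M_j$ in $(M_p/M_j)\rtimes\overline G$. Up to conjugacy, it is determined by its class in
$$
H^1(\overline G,M_p/M_j)\hookrightarrow H^1(\langle\gamma_0\rangle,M_p/M_j)=M_p/M_{p-1}\cong\F_p.
$$
This class is $\tr g$, for any $g\in P$ with $a'=1$. If it is zero, then $G$ is conjugate to $G(j,0,T)$. Suppose it is nonzero. Conjugation by an element with multiplier $(a,b)$ scales $a'$ by $a$ and $\tr$ by $b$. Hence $T$ is scalar, and after conjugating by some $(x,y)\mapsto(x,by)$ we have $\tr g=1=\tr\gamma_1$. So $G$ is conjugate to $G(j,1,T)$.

(2) The order of $P$ gives $j$, and for $j<p$ its exponent is $p^{1+\varepsilon}$. The elements of $P$ that fix every block form $M_j$, and those that are also central in $P$ form $M_1$. The action of $G$ on $P/M_j$ and $M_1$ gives $T$.

If there is a second nontrivial block system, then $G$ embeds in $S_p\times S_p$, so $(j,\varepsilon)=(1,0)$. In that case $G=\F_p^2\rtimes T$, and the block systems correspond to the $T$-stable lines. For scalar $T$ there are $p+1$ of these, all of the same type. Otherwise there are just the two axes, which give $T$ and $T^*$.

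(3) In $G(j,\varepsilon,T)$, the stabiliser of $(0,0)$ is generated by $T$ and the $f\in M_j$ with $f(0)=0$. The claim follows.
\end{proof}

\subsection{Kummer theory}

From here until the end of Section~\ref{sec-unram}, we assume that $K$ has characteristic $0$. We use the following standard facts \cite[I.5, III.2]{fv} about a $p$-adic field $F\ni\zeta$, with $e'=v_F(\zeta-1)$.
\begin{enumerate}
\item[(K1)] For $n\ge1$, put $\lambda(n)=\min\{pn,\ n+(p-1)e'\}$. The $p$th power map induces a homomorphism $\gr^nF^\times\to\gr^{\lambda(n)}F^\times$. It is bijective unless $n=e'$, when its kernel is generated by $\zeta$.
\item[(K2)] The nonzero graded pieces of $F^\times/F^{\times p}$ are the groups $\gr^nF^\times$ for $0<n<pe'$ prime to $p$, and groups of order $p$ for $n=0$ and $n=pe'$. A class of level $n<pe'$ defines a ramified extension with break $pe'-n$. A class of level $pe'$ defines the unramified extension.
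\end{enumerate}
For $F=k$ we have $e'=e$, and we can also describe the action of $\Delta$.
\begin{enumerate}
\item[(K3)] $\Delta$ acts trivially on the piece of level $0$, and by $\omega$ on the piece of level $pe$. For $n\ge1$, the group $(\gr^nk^\times)_\psi$ has order $q$ if $pe-n\equiv\nu(\psi)\pmod{p-1}$, and is trivial otherwise.
\end{enumerate}
The first assertion holds because $\Delta$ preserves valuations and the unramified extension of $k$ is abelian over $K$. For the second, inertia acts on $\p_k^n/\p_k^{n+1}$ by $\omega\psi^{-1}$ exactly when $n\equiv e-\nu(\psi)$, and Hilbert's Theorem 90 then gives the order.

The next lemma is the parametrisation of Del Corso and Dvornicich \cite{dd}.

\begin{lemma}\label{lem-deg-p}
The rule $Ek=k(\sqrt[p]\alpha)$ gives a bijection between isomorphism classes of extensions $E/K$ of degree $p$ and $\Delta$-stable lines $\langle\alpha\rangle\subseteq k^\times/k^{\times p}$. Suppose that $\alpha\in(k^\times/k^{\times p})_\psi$ has level $pe-s$.
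\begin{enumerate}
\item $\Delta$ acts on $\Gal(Ek/k)$ by $\psi$, and $\Gamma_K$ permutes the embeddings of $E$ by affine maps of $\F_p$ with linear part $\psi$. The field $E$ has $p^{1-[\psi=1]}$ conjugates.
\item $E/K$ is ramified if and only if $s>0$, and then $v_K(d_{E/K})=p-1+s$.
\end{enumerate}
\end{lemma}
\begin{proof}
A solvable transitive group of degree $p$ consists of affine maps. So $Ek/k$ is cyclic of degree $p$, and $Ek/K$ is Galois. Conversely, any such extension of $k$ has group $C_p\rtimes\Delta$ over $K$, and the complements to $C_p$ are conjugate. This gives the bijection, and (1) follows from equivariance of the Kummer pairing. For $s>0$, the extension $Ek/k$ has break $s$ by (K2). Computing the different of $Ek/K$ through $k$ and through $E$ gives
$$
(p-1)(s+1)+p(p-2)=(p-2)+(p-1)v_K(d_{E/K}),
$$
which proves (2).
\end{proof}

We call $(\psi,s)$ the \emph{invariants} of $E/K$. If $s>0$, then either $p\nmid s$, or $s=pe$ and $\psi=\omega$.

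Given $E$, put $F=Ek$ and $J=F^\times/F^{\times p}$, and identify $\Gal(F/E)$ with $\Delta$. Choose a generator $\sigma$ of $\Gal(F/k)$, and write $\rho=\sigma-1$ and $N=N_{F/k}$. On $J$ we have $\rho^{p-1}=N$ and $\rho^p=0$. Comparing degrees shows that $F=E(\sqrt[p-1]{E^\times})$. Thus restriction identifies $X$ with $\Hom(\Gamma_E,\F_p^\times)$, and it preserves $\nu$ because $p\equiv1\pmod{p-1}$. We may therefore apply (K3) and Lemma~\ref{lem-deg-p} over $E$. An extension $L/E$ of degree $p$ has invariants $(\chi,t)$ with $\chi\in X$, and corresponds to a line $\langle y\rangle\subseteq J_\chi$.

For $p$-groups, the following description goes back to Waterhouse \cite{waterhouse}.

\begin{lemma}\label{lem-type}
The Galois closure group of $L/K$, with the block system defined by $E$, is $G(j,\varepsilon,T)$. Here $T$ is the image of $(\psi,\chi)$, and $j$ is the least integer for which $\rho^j$ kills $y$ in $J$. If $j<p$, then $\varepsilon=0$ if and only if $Ny\in k^{\times p}$.
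\end{lemma}
\begin{proof}
The $K$-embeddings of $L$ correspond to the $k$-embeddings of $Lk=F(z)$, where $z^p=y$. For $x\in\F_p$, choose $g_x\in\Gamma_k$ extending $\sigma^x$, with $g_0=1$. Give the label $(x,i)$ to the embedding that extends $\sigma^x$ and sends $z$ to $\zeta^ig_xz$.

An element $g\in\Gamma_K$ acts on the first coordinate affinely, with linear part $\psi(g)$. If it sends block $x$ to block $x'$, then it acts on the second coordinate as $g_{x'}^{-1}gg_x\in\Gamma_E$ acts on block $0$. This action is affine with linear part $\chi(g)$. So $\Gamma_K$ acts through a transitive subgroup $G\le\mathcal W$, with multiplier $(\psi,\chi)$.

The group $G\cap M_p$ is the image of $\Gamma_F$. By Kummer theory, its order is that of $\F_p[\sigma]y\subseteq J$, namely $p^j$. Finally, $g\in\Gamma_k$ multiplies $\prod_xg_xz$, which is a $p$th root of $Ny$, by $\zeta^{\tr g}$. Now apply Lemma~\ref{lem-groups}.
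\end{proof}

\section{The case of a totally ramified tower}\label{sec-ram}

\subsection{Sketch of our approach}

As in Monnet's treatment of $C_4$, we first count the fields $E$, and then the fields $L$ above a given $E$. Call $E$ \emph{extendable} if $\zeta\in NF^\times$.

\begin{lemma}\label{lem-count-E}
For $1\le s\le pe$, there are $p\,n_\psi(s)$ subfields $E\subseteq\overline K$ of degree $p$ over $K$ with invariants $(\psi,s)$. Exactly $p\,n_\psi^{\ext}(s)$ of them are extendable.
\end{lemma}

Now fix $E$, with invariants $(\psi,s)$ and $s>0$. Put $Q=F^\times/k^\times$, written additively. This is a pro-$p$ group killed by $N$, so it is a module over $R=\Z_p[\sigma]/(1+\sigma+\dots+\sigma^{p-1})$. In this ring, $\rho^{p-1}$ is $p$ times a unit. For $1\le j<p$, define
$$
W_j=\ker(J\to Q/\rho^{p-j}Q),\qquad W_j'=\ker(\rho^j:J\to J),
$$
and put $W_p=J$. These subspaces are $\Delta$-stable. We will prove the following three statements about them.

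\begin{lemma}\label{lem-W}
For $1\le j<p$, we have $W_j=\{y\in W_j':Ny\in k^{\times p}\}$. The quotient $W_j'/W_j$ is trivial if $j=1$ and $E$ is not extendable. Otherwise it has order $p$, and $\Delta$ acts on it by $\omega\psi^{-1}$.
\end{lemma}

\begin{lemma}\label{lem-A}
For $1\le j\le p$ and $0\le t\le p^2e$, we have
$$
\#(W_j\cap J^{p^2e-t})_\chi=p^{[\chi=1]}A_j(t).
$$
\end{lemma}

\begin{lemma}\label{lem-tau}
If $W_j'\ne W_j$, then the largest level of an element of $W_j'\setminus W_j$ is $p^2e-\tau_j$.
\end{lemma}

Lemma~\ref{lem-W} reflects the module structure of $J$, which is known from work of Borevi\v c and Faddeev; see \cite{ms}. The main new ingredients are Lemmas~\ref{lem-A} and \ref{lem-tau}, which compare that structure with the unit filtration. Their case $j=1$ concerns abelian extensions of $k$ and is classical; see \cite{miki}.

The difficulty for larger $j$ is as follows. The operator $\rho$ raises levels in $Q$ by exactly $s$ until it reaches a multiple of $p$, at which point the leading term is lost. We recover the lost information from the identity $\rho^{p-1}R=pR$, since (K1) describes the effect of $p$ on levels.

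\subsection{Counting extendable extensions}

\begin{proof}[Proof of Lemma~\ref{lem-count-E}]
By (K2) and (K3), there are $p^{[\psi=1]}h_\psi(s)$ elements of $(k^\times/k^{\times p})_\psi$ of level at least $pe-s$. So there are $p^{[\psi=1]}n_\psi(s)$ lines of level exactly $pe-s$, and the first claim follows from Lemma~\ref{lem-deg-p}.

By skew-symmetry of the Hilbert symbol, $E$ is extendable if and only if $\alpha$ lies in the kernel of the reciprocity map $k^\times/k^{\times p}\to\Gal(k(\mu_{p^2})/k)$. This map is equivariant, and $\Delta$ acts trivially on the target. It therefore kills $(k^\times/k^{\times p})_\psi$ unless $\psi=\omega$. For $n\ge0$, it is nontrivial on $U_k^n$ if and only if $n\le c_K$. So restricting to its kernel replaces $h_\psi$ by $h_\psi^{\ext}$.
\end{proof}

\subsection{The module $Q$}

In this subsection and the next, $j$ and $r$ denote positive integers with $j+r=p$. By Hilbert's Theorem 90, the map
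$$
\partial:Q\to\ker N,\qquad y\mapsto\sigma y/y
$$
is an isomorphism. Let $w=\sqrt[p]\alpha$, where $\alpha$ is chosen so that $\partial w=\zeta$. Since $k^\times\cap\ker N=\mu_p$, the kernel of $\rho$ on $Q$ is generated by $w$. Note also that $Ny\in k^{\times p}$ if and only if $y\in k^\times\ker N$, that is, if and only if the image of $y$ lies in $\rho Q$.

\begin{proof}[Proof of Lemma~\ref{lem-W}]
Since $\rho^pJ=0$, every element of $W_j$ lies in $W_j'$ and has norm in $k^{\times p}$. We prove the converse first for $j=1$.

Suppose that $\partial y=z^p$, so that $Nz\in\mu_p$. Write $N=p+\rho D$ with $D\in\Z[\sigma]$, and put $x=y\cdot D(z)\in F^\times$. Then $x^p=Ny$ and $\sigma x/x=Nz$. Hence
\begin{equation}\label{eq-Nz}
Ny\in k^{\times p}\iff Nz=1.
\end{equation}
If $Nz=1$, then $z\in\partial Q$, so $y\in pQ=\rho^{p-1}Q$, as required. Moreover, every $z$ with $Nz\in\mu_p$ arises from some $y$. So $W_1'\ne W_1$ if and only if $E$ is extendable.

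Now let $j\ge2$. Then $p$ is odd, so $Nw=\alpha\notin k^{\times p}$ and $w\notin\rho Q$. Hence $\rho$ is injective on $\rho Q$. Let $y\in W_j'$ have norm in $k^{\times p}$, so that its image lies in $\rho Q$. The case $j=1$, applied to $\rho^{j-1}y$, gives $\rho^{j-1}y=\rho^{p-1}x$ in $Q$ for some $x$. By injectivity $y=\rho^rx$ in $Q$, so $y\in W_j$. Also, $w\in W_j'\setminus W_j$.

In all cases, the norm embeds $W_j'/W_j$ equivariantly in $(k^\times\cap F^{\times p})/k^{\times p}=\langle\alpha\rangle$. This gives the order and the character.
\end{proof}

Write $\ell(y)$ for the level of $y\in Q$. The group $\gr^0Q$ has order $p$ and trivial $\Delta$-action. For $n>0$, the group $\gr^nQ$ equals $\gr^nF^\times$ if $p\nmid n$, and is zero if $p\mid n$.

Write $\sigma\pi_F/\pi_F=1+\theta$ for a uniformiser $\pi_F$, so that $v_F(\theta)=s$. Then $\sigma x/x\equiv1+v_F(x)\theta\pmod{\p_F^{s+1}}$ for every $x\in F^\times$. Each nonzero $y\in Q$ is represented by an element $x$ or $1+x$ with $v_F(x)$ positive and prime to $p$, so
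\begin{equation}\label{eq-shift}
v_F(\partial y-1)=\ell(y)+s.
\end{equation}
Thus $\partial$ induces an injection $\gr^nQ\to\gr^{n+s}F^\times$, which is bijective if $p\nmid n$. Likewise, $\rho$ induces a map $\gr^nQ\to\gr^{n+s}Q$, which is injective if $p\nmid n+s$ and zero otherwise. Since $\delta\sigma\delta^{-1}=\sigma^{\psi(\delta)}$ for $\delta\in\Delta$, both maps multiply the characters of $\Delta$ by $\psi$.

When $p\nmid s$, define $\res n\in\{0,\dots,p-1\}$ by $n\equiv\res ns\pmod p$.

\begin{lemma}\label{lem-reduce}
Suppose that $p\nmid s$.
\begin{enumerate}
\item If $u\ge0$ and $\res u<j$, then $\rho^r:\gr^uQ\to\gr^{u+rs}Q$ is injective. It is bijective if also $\res u>0$.
\item If $n>0$ and $1\le\res n\le r$, then $\partial\rho^{j-1}:\gr^nQ\to\gr^{n+js}F^\times$ is bijective.
\item Let $u\ge0$ and $y\in Q^{u+rs+1}$. There is an $x\in Q^{u+1}$ such that $y-\rho^rx$ is either zero or has level $n$ with $1\le\res n\le r$.
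\end{enumerate}
\end{lemma}
\begin{proof}
In (1), none of $u+s,\dots,u+rs$ is divisible by $p$. In (2), none of $n,\dots,n+(j-1)s$ is divisible by $p$. So both follow from \eqref{eq-shift}.

For (3), suppose that $y$ has level $n$ with $\res n>r$. Then $n-rs>u$ and $0<\res{n-rs}<j$. By (1), we can raise the level of $y$ by subtracting an element of $\rho^rQ^{n-rs}$. Repeat this step. Either the process stops at a level of the required kind, or the corrections converge and leave the remainder zero.
\end{proof}

\subsection{Computing the levels}

\begin{lemma}\label{lem-levels}
Suppose that $p\nmid s$. Let $0<i<p^2e$ and $n=p^2e-i$. Then the subgroup $\gr^n(\rho^rQ)$ of $\gr^nQ$ is:
\begin{enumerate}
\item the whole group, if $i\in B_j$ and $i\ne js$;
\item of index $p$, with $\Delta$ acting on the quotient by $\omega\psi^{-j}$, if $i=js$;
\item of order $p$, with $\Delta$ acting on it by $\psi^r$, if $i=\beta_j$;
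\item zero otherwise.
\end{enumerate}
\end{lemma}
\begin{proof}
Here $v_F(\zeta-1)=pe$, so $\lambda(n)=\min\{pn,n+p(p-1)e\}$ and $\ell(w)=pe-s$. For each $u\ge0$, choose $\mathcal B_u\subseteq Q^u$ lifting an $\F_p$-basis of $\gr^uQ$, with $w\in\mathcal B_{pe-s}$. We will adjust these lifts so that the elements $\rho^rx$, for $x\ne w$, have independent leading terms.

If $\res u<j$, then no adjustment is needed. By Lemma~\ref{lem-reduce}(1), the $\rho^rx$ with $x\in\mathcal B_u$ are independent in level $u+rs$.

If $\res u\ge j$, which includes $u=pe-s$, then one of $u+s,\dots,u+rs$ is divisible by $p$. So $\rho^rQ^u\subseteq Q^{u+rs+1}$. Change each $x\in\mathcal B_u\setminus\{w\}$ by an element of $Q^{u+1}$, so that $\rho^rx$ satisfies the conclusion of Lemma~\ref{lem-reduce}(3). Write $\rho^{p-1}=p\eta$ with $\eta\in R^\times$, and note that $\eta$ acts on $\gr^uQ$ as a nonzero scalar. We have
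$$
\partial\rho^{j-1}(\rho^rx)=(\partial(\eta x))^p.
$$
By \eqref{eq-shift} and (K1), these elements are independent in $\gr^{\lambda(u+s)}F^\times$, because we have omitted $w$. Lemma~\ref{lem-reduce}(2) now shows that the $\rho^rx$ all have level $n=\lambda(u+s)-js$, with $\res n\le r$, and that they are independent in $\gr^nQ$.

Different values of $u$ give different levels $n$. Indeed, those with $0<\res u<j$ give $n=u+rs$, which has $\res n>r$. All the others, including $u=0$, give $n=\lambda(u+s)-js$, which has $\res n\le r$ and is strictly increasing in $u$.

Every element of $Q$ is a convergent sum $\sum a_xx$ over $x\in\bigcup_u\mathcal B_u$, with $0\le a_x<p$. Since $\rho w=0$, the leading terms just found form bases of the groups $\gr^n(\rho^rQ)$. Each level that occurs is filled completely, with two exceptions.
\begin{itemize}
\item The value $u=0$ gives a line in level $rs=p^2e-\beta_j$, with character $\psi^r$.
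\item The value $u=pe-s$ gives a subgroup of index $p$ in level $p^2e-js$. The map $\partial\rho^{j-1}$ identifies the quotient with $\gr^{p^2e}J$, so the quotient has character $\omega\psi^{-j}$.
\end{itemize}

It remains to list the positive values of $i=p^2e-n$ that come from $u>0$.
\begin{itemize}
\item For $0<\res u<j$, we get all $i<\beta_j$ with $0<\res i<j$.
\item For $\res u\ge j$ and $u>pe-s$, we have $i=pe-u+(j-1)s$. We get all $i<js$ with $\res i\ge j$.
\item For $\res u\ge j$ and $0<u\le pe-s$, we have $i=js+p(pe-s-u)$ and $\res{pe-s-u}=p-1-\res u$. We get all $js\le i<\beta_j$ with $i\equiv(j+pd)s\pmod{p^2}$ for some $0\le d<r$.
\end{itemize}
The union of these three sets is $B_j$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem-A}]
For $W_p=J$, the claim is (K2) and (K3) over $E$. Let $j<p$. The preimage of $W_j$ in $F^\times$ is also the preimage of $\rho^rQ$. Hence $\gr^nW_j=\gr^n(\rho^rQ)$ for $0<n<p^2e$ prime to $p$, and $\gr^0W_j=0$. The unramified line $J^{p^2e}$ comes from $k^\times$, so it lies in $W_j$. It contributes the factor $p^{[\chi=1]}$.

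If $p\nmid s$, then the claim follows by multiplying the orders given by Lemma~\ref{lem-levels} and (K3). Here $js\in B_j$, and the two exceptional characters equal $\omega\chi^{-1}$ when $\chi=\psi^j$ and when $\chi=\omega\psi^{j-1}$, respectively.

If $s=pe$, then $Q=\langle w\rangle+Q^1$, and $\rho:\gr^nQ\to\gr^{n+s}Q$ is bijective for all $n>0$. So $\rho^rQ=Q^{rs+1}$. This agrees with the formula. Indeed, $\beta_j=js$ and $\psi=\omega$, so $B_j$ consists of the positive $i<js$ prime to $p$, and the two powers of $p$ in $A_j$ cancel.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem-tau}]
The preimage of $W_j'\setminus W_j$ in $F^\times$ is stable under $k^\times F^{\times p}$. We may therefore compute its largest level in $Q$.

Suppose first that $j=1$. By \eqref{eq-Nz}, we must maximise $\ell(y)$, where $\partial y=z^p$ and $Nz$ is a primitive $p$th root of unity. Such a root has level $e$ in $k^\times$. Put $n=\max\{e,\ pe-(p-1)s\}$. We recall the following from \cite[V.3]{serre-lf}: the norm sends $U_F^{n+1}$ into $U_k^{e+1}$; it sends $U_F^n$ onto $U_k^e$ if $e>s$; and it induces injections $\gr^iF^\times\to\gr^ik^\times$ for $i<s$. As $E$ is extendable, it follows that the largest level of such a $z$ is $n$. Since $n<pe$, (K1) and \eqref{eq-shift} show that the largest value of $\ell(y)$ is $pn-s=p^2e-\tau_1$.

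Now let $j\ge2$. We must maximise $\ell$ on $w+\rho^rQ$. Since $1<r+1<p$, we have $pe\ne(r+1)s$.

If $pe<(r+1)s$, then $\ell(w)<rs$, while $\rho^rQ\subseteq Q^{rs}$. So every element of the coset has level $pe-s=p^2e-\tau_j$.

If $pe>(r+1)s$, then $p\nmid s$ and $\tau_j=(j+pr)s$. The positive integer $u=pe-(r+1)s$ has $\res u=j-1$. By Lemma~\ref{lem-reduce}(1), there is an $x$ of level $u$ such that $y=w-\rho^rx$ lies in $Q^{u+rs+1}$. After changing $x$ by an element of $Q^{u+1}$, we may assume that $y$ satisfies the conclusion of Lemma~\ref{lem-reduce}(3). Since $\rho w=0$, we have $\partial\rho^{j-1}y=\partial(-\rho^{p-1}x)$. This has level $p(u+s)$ by (K1), because $u+s<pe$. Lemma~\ref{lem-reduce}(2) gives
$$
\ell(y)=p(u+s)-js=p^2e-\tau_j.
$$
The integer $\tau_j=(j+pr)s$ satisfies none of the three conditions defining $B_j$. Also, $\tau_j\ne\beta_j$, since $\ell(y)>rs$. By Lemma~\ref{lem-levels}, no element of $\rho^rQ$ has level $\ell(y)$. So $y$ has the largest level in its coset.
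\end{proof}

\subsection{Counting the towers}

\begin{proof}[Proof of Theorem~\ref{thm-main} in characteristic $0$]
The first claim is Lemma~\ref{lem-type}. For the second, we count towers $K\subset E\subset L\subset\overline K$ with given invariants $(\psi,s)$ and $(\chi,t)$, where $s,t\ge1$. Such a tower has
$$
v_K(d_{L/K})=p(p-1+s)+(p-1+t)=p^2-1+ps+t.
$$

Fix $E$, and let $Y\subseteq J_\chi$ be stable under $\F_p^\times$. By Lemma~\ref{lem-deg-p}, the number of fields $L$ with invariants $(\chi,t)$ and Kummer class in $Y$ is
$$
\frac{p^{1-[\chi=1]}}{p-1}\Big(\#(Y\cap J^{p^2e-t})-\#(Y\cap J^{p^2e-t+1})\Big).
$$
Take $Y=W_j\cap J_\chi$ and sum over $E$. Lemmas~\ref{lem-count-E} and \ref{lem-A} give $p^2(S_j^0(t)-S_j^0(t-1))$ towers.

Next take $Y=(W_j'\setminus W_j)\cap J_\chi$. If $W_j'\ne W_j$, then Lemmas~\ref{lem-W} and \ref{lem-tau}, together with exactness of eigenspaces, give
$$
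\#(Y\cap J^{p^2e-t})=(p-1)\,[\chi=\psi,\ t\ge\tau_j]\cdot\#(W_j\cap J^{p^2e-t})_\chi.
$$
We sum over all $E$ if $j\ge2$, and over the extendable $E$ if $j=1$. This gives $p^2(S_j^1(t)-S_j^1(t-1))$ towers.

By Lemmas~\ref{lem-type} and \ref{lem-W}, the count involving $S_j^\varepsilon$ with $j<p$ covers exactly the types $(i,\varepsilon,T)$ with $i\le j$. The count involving $S_p^0$ covers all types. By \eqref{eq-C}, there are therefore $p^2N_j^\varepsilon(\psi,\chi;s,t)$ towers of type $(j,\varepsilon,T)$ with the given invariants.

By Lemma~\ref{lem-groups}, each $L\in\Sigma_m^G$ has $a_G$ automorphisms, and so has $p^2/a_G$ copies in $\overline K$. Each copy lies in exactly $b_G$ towers of type $(j,\varepsilon,T)$. The formula follows.
\end{proof}

\section{The case of an unramified intermediate field}\label{sec-unram}

\begin{proof}[Proof of Theorem~\ref{thm-unram} in characteristic $0$]
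Let $E/K$ be unramified of degree $p$, so that $\psi=1$. The claims about the group and the discriminant follow from Lemmas~\ref{lem-deg-p} and \ref{lem-type}.

By the normal basis theorem, $\gr^nJ$ is a free $\F_p[\sigma]$-module for $0<n<pe$. So are its eigenspaces, which have order $q^p$ or $1$ according to (K3) over $E$. A uniformiser of $k$ splits off $\gr^0J$. Hence the filtration of $J$ splits over $\F_p[\sigma]$. It follows that, for $1\le j\le p$, the kernel of $\rho^j$ on $(J^{pe-t})_\chi$ has order $p^{[\chi=1]}h_{\chi,j}(t)$.

For $j<p$, the norm maps $\ker\rho^j$ equivariantly to $\langle\alpha\rangle$. It is an isomorphism on the line $J^{pe}$, by Lemma~\ref{lem-type}, because the unramified extension of degree $p^2$ is cyclic. So $h_{\chi,j}(t)$ of the classes just counted have norm in $k^{\times p}$, and $(p-1)[\chi=1]h_{\chi,j}(t)$ do not.

Each line in $J_\chi$ gives $p^{1-[\chi=1]}$ fields $L\subset\overline K$. Each isomorphism class over $K$ contains $p^2/a_G$ such fields, and all of them contain $E$. Taking differences in $j$ and $t$, as in the previous proof, gives the result.
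\end{proof}

\section{The case of characteristic $p$}\label{sec-charp}

We use Deligne's theorem \cite{deligne}: if local fields $K$ and $K'$ satisfy $\co_K/\p_K^n\cong\co_{K'}/\p_{K'}^n$, then there is an isomorphism $\Gamma_K/\Gamma_K^n\cong\Gamma_{K'}/\Gamma_{K'}^n$ preserving the upper ramification filtrations. We also use the conductor--discriminant formula, in the form
\begin{equation}\label{eq-cond}
v_K(d_{L/K})=\int_{-1}^\infty\Big(p^2-\#\{\text{orbits of $\Gamma_K^u$ on $\Hom_K(L,\overline K)$}\}\Big)\,du.
\end{equation}

\begin{proof}[Proof of Theorems~\ref{thm-main} and \ref{thm-unram} in characteristic $p$]
Fix a discriminant valuation $m$. Choose a $p$-adic field $K'$ with residue field $\F_q$ and absolute ramification index $e'>m$. Deligne's theorem applies with $n=e'$. By \eqref{eq-cond}, the Galois action attached to an extension of discriminant valuation $m$ factors through the common quotient. So these extensions of $K$ and $K'$ correspond bijectively, with the same groups and ramification indices.

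The pairs $(X,\nu)$ for $K$ and $K'$ are isomorphic, and only $s,t<e'$ occur in the formulae for $K'$. By (K2), we have $c_{K'}\le(p-1)e'$. Hence $s<pe'-c_{K'}$, $t<\beta_j$, and $(p-j+1)s<pe'$. Every condition that mentions $\omega$ is therefore false, and the formulae for $K'$ reduce to those with $e=\infty$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-mass}]
The formula follows from Theorem~\ref{thm-main}, since $\#\Aut(L/K)=a_G$. Suppose that $e=\infty$. The pair $(X,\nu)$ is then independent of $q$, up to isomorphism.

Divide the pairs $(s,t)$ according to their residues modulo $p^2(p-1)$, and according to the positions of $t$ and $t-1$ relative to the linear forms $is$ and $\tau_i$, for $1\le i\le p$. On each of the finitely many pieces, the summand is a rational linear combination of terms $q^{l(s,t)}$. Here $l$ is an integer-valued affine function, independent of $q$, with $l(s,t)\le(s+t)/p-ps-t+O(1)$. Each piece is a lattice coset intersected with a rational polyhedron. The sum of $q^{l(s,t)}$ over it is thus a finite sum of products of convergent geometric series.
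\end{proof}

\section{The case of a primitive group}\label{sec-prim}

\begin{proof}[Proof of Theorem~\ref{thm-prim}]
The characteristic of $K$ is now arbitrary. An extension of degree $p^2$ that is not totally ramified contains the unramified extension of degree $p$. A solvable primitive group of degree $p^2$ has the form $V\rtimes H$, with $V=\F_p^2$ and $H$ irreducible. This proves the first claim.

The isomorphism classes with group $G$ correspond to the surjections $\Gamma_K\to G$, modulo the free action of the normaliser $V\rtimes N_{\GL_2(\F_p)}(H)$. Such a surjection consists of a surjection $\phi:\Gamma_K\to H$ and a cocycle with values in $V$. The map $\phi$ is tame, because $H$ has no nontrivial normal $p$-subgroup. Choose a Frobenius lift, and a generator of tame inertia that multiplies $\pi_K^{1/(p^2-1)}$ by the Teichm\"uller lift of $\xi$. Their images identify the maps $\phi$ with the pairs $(f,g)$ in the theorem. Fix $\phi$, and let $F$ be the fixed field of its kernel. The ramification index $e_0$ of $F/K$ is the order of $g$, so it divides $p^2-1$.

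The group $H$ has a normal subgroup $H_0$ of order prime to $p$ and of $p$-power index. Any two-dimensional irreducible $\F_p[H]$-module $V'$ has $V'^{H_0}=0$, so $H^*(H,V')=0$. Inflation--restriction and class field theory give
$$
H^1(\Gamma_K,V)=\Hom_H(F^\times/F^{\times p},V),
$$
with continuous homomorphisms on the right. Each class contains $\#V$ cocycles, and these give surjections onto $G$ exactly when the class is nonzero.

The graded pieces of $F^\times/F^{\times p}$ are the groups $\p_F^n/\p_F^{n+1}$ with $p\nmid n$ and $0<n<pee_0/(p-1)$, together with at most two groups $Y$ of order $p$. For the latter, $H^*(H,\Hom(Y,V))=0$ by the previous paragraph. For the former, put $i=(p^2-1)n/e_0$. The group $H$ acts semilinearly on
$$
\Hom(\p_F^n/\p_F^{n+1},V)\cong(\p_F^{-n}/\p_F^{1-n})\otimes_{\F_p}V.
$$
The dimension of the $g$-invariants over the residue field of $F$ is the multiplicity $\mu$ of $\xi^i$ as an eigenvalue of $g$. By Galois descent, $H^0$ has order $q^\mu$ and $H^1$ vanishes.

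Every eigenvalue of $g$ is a power of $\xi^{(p^2-1)/e_0}$. So, for $t\ge0$, exactly $q^{D_g(t)}$ homomorphisms kill $U_F^n$ for all $n>te_0/(p^2-1)$. If $n$ is the last level on which a nonzero homomorphism is nontrivial, then $G^u=V$ for $0<u\le n/e_0$, and $G^u=1$ for larger $u$. By \eqref{eq-cond}, we have $m=(p^2-1)(1+n/e_0)$. Taking the difference between $t=m-p^2+1$ and $t=m-p^2$, and summing over $\phi$, gives the formula.
\end{proof}

\end{document}
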